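# Self-Propulsion of a Homogeneous Opaque Body to All Orders in the Susceptibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body hotter or colder than the surrounding blackbody radiation can propel itself. When the force is expanded in the electric susceptibility $\chi$, it appears in second order for an inhomogeneous body and in third order for a homogeneous one. That expansion fails for bodies thicker than the skin depth. Here we treat opaque bodies to all orders in $\chi$. Reciprocity reduces the force and torque to an exact trace over the surface, which we evaluate for a smooth, strictly convex body whose size $a$ is large compared with the wavelength. If the body is homogeneous, the terms in the force proportional to $a^2$ and to $a$ cancel for every shape. What survives comes from radiation leaving at grazing angles. The spectral force grows as $a^{2/3}$ and the torque as $a^{5/3}$. Each is the product of $\operatorname{Re}(\chi^{1/2}+2\chi^{-1/2})$, a universal constant, and a surface integral of the $4/3$ power of the curvature. For a good conductor, to first order in its surface impedance, the exponents are $4/3$ and $7/3$. We evaluate the force on an egg and show that the curvature integral is generically nonzero. Consequently, a generic convex body made of any one absorbing material propels itself, except at isolated sizes and temperatures.

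## I. INTRODUCTION

Electromagnetic fluctuations out of thermal equilibrium produce forces with no equilibrium counterpart [1], and even an isolated body can be set in motion. A nonreciprocal body feels a torque in first order in its susceptibility [2]. For ordinary, reciprocal matter, Müller and Krüger [3] gave an exact trace formula for the force, and observed that reciprocity removes the term linear in the scattering operator. Reid et al. [4] developed volume and surface integral-equation methods, with which they computed forces on Janus balls and torques on pinwheels numerically. Planar structures were treated in Ref. [5].

Analytic results for finite bodies have come mainly from perturbation theory. Milton, Pourtolami, and Kennedy obtained the force [6] and the torque [7] in second order in $\chi$, where both vanish unless the body is inhomogeneous. Very recently, with DelCol, they showed that a homogeneous body is propelled in third order, and evaluated the force on a small half-torus [8]. As those authors stress, such calculations require the body to be thinner than its skin depth.

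Macroscopic bodies lie at the opposite extreme, and there ray optics gives no answer either. Every element of an isothermal, homogeneous, convex body feels the same recoil pressure, so the resultant is zero. Reference [4] points out that the whole force must therefore come from corrections to this picture. To our knowledge, neither the form nor the order of those corrections has been determined.

In this paper we determine them without expanding in $\chi$. The main result is Eq. (3.9). The force is generated in Fock's boundary layer of nearly tangential waves [9], which is also responsible for the fractional powers of size in the cross sections of a sphere [10]. To control the errors we use the Melrose–Taylor description of that layer [11,12].

Section II derives an exact surface formula, which is evaluated for large dielectric bodies in Sec. III and for good conductors in Sec. IV. Two examples follow: an egg (Sec. V) and a rippled ellipsoid (Sec. VI). Section VII draws the consequences for bodies of any size. Appendix A states the known properties of the boundary operators that we use, and Appendices B and C contain the error estimates.

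Units are Heaviside–Lorentz, with $\hbar=c=k_B=1$. The body has temperature $T'=1/\beta'$ and the background has temperature $T=1/\beta$. We abbreviate

$$
h=\frac1\omega,\qquad \Theta(\omega)=\frac1{e^{\beta\omega}-1}-\frac1{e^{\beta'\omega}-1}. \tag{1.1}
$$

## II. SELF-PROPULSIVE FORCE AND TORQUE

Let the body have a smooth surface $S$ with outward normal $\mathbf n$. Its scalar permittivity $\varepsilon=1+\chi$ may vary smoothly with position, and $\operatorname{Im}\varepsilon>0$ up to the surface at the frequency considered. We treat the force and torque together by introducing a rigid displacement,

$$
\mathbf X=\mathbf u+\mathbf b\times\mathbf r,\qquad X_n=\mathbf X\cdot\mathbf n,\qquad F_X=\mathbf u\cdot\mathbf F+\mathbf b\cdot\boldsymbol\tau. \tag{2.1}
$$

Operators act on functions on $S$, and their real and imaginary parts are the Hermitian combinations $(A+A^\dagger)/2$ and $(A-A^\dagger)/2i$. If $A^T=A$, both are real and symmetric.

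### A. The field on the surface

Let $v\sim v_\infty e^{i\omega r}/r$ be the outgoing solution of $(h^2\nabla^2+1)v=0$ with boundary value $f$. Define

$$
Nf=h\,\partial_nv,\qquad K=\operatorname{Im}N. \tag{2.2}
$$

Green's theorem gives $N^T=N$ and $\langle f,Kf\rangle=\oint d\Omega\,|v_\infty|^2$. Thus $K$ has a smooth kernel, which makes the traces below finite.

Each Cartesian component of the emitted electric field is such a wave. Just outside $S$, therefore,

$$
h\left[(\nabla\times\mathbf E)\times\mathbf n+\mathbf n\,\nabla\cdot\mathbf E\right]=(N+\mathcal D)\mathbf E,\qquad (\mathcal D\mathbf E)_i=h(n_i\partial_j-n_j\partial_i)E_j. \tag{2.3}
$$

The operator $\mathcal D$ contains only tangential derivatives. It is real and, by Stokes' theorem, symmetric.

For a tangential field $\mathbf e$, let $\mathbf E_e$ be the source-free Maxwell field inside the body with tangential part $\mathbf e$. Put $Y\mathbf e=-h(\nabla\times\mathbf E_e)\times\mathbf n$, and let $Y$ annihilate normal fields. Integration by parts gives

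$$
\oint dS\,\mathbf e'\cdot Y\mathbf e=\frac1h\int(d\mathbf r)\left[\varepsilon\,\mathbf E_e\cdot\mathbf E_{e'}-h^2(\nabla\times\mathbf E_e)\cdot(\nabla\times\mathbf E_{e'})\right]. \tag{2.4}
$$

Hence $Y^T=Y$, and $\Sigma=\operatorname{Im}Y$ satisfies $\langle\mathbf e,\Sigma\mathbf e\rangle=h^{-1}\int(d\mathbf r)\operatorname{Im}\varepsilon\,|\mathbf E_e|^2$.

A fluctuating polarization $\mathbf P$ produces a field obeying $h^2\nabla\times\nabla\times\mathbf E-\varepsilon\mathbf E=\mathbf P$. Multiply this equation by $\mathbf E_e$ and integrate over the body. The tangential fields are continuous and $\nabla\cdot\mathbf E=0$ outside, so the exterior boundary value of $\mathbf E$ satisfies

$$
M\mathbf E=\mathbf s,\qquad M=N+\mathcal D+Y,\qquad \oint dS\,\mathbf e\cdot\mathbf s=-\frac1h\int(d\mathbf r)\,\mathbf E_e\cdot\mathbf P, \tag{2.5}
$$

with $\mathbf s$ tangential. The inverse $R=M^{-1}$ exists (Appendix A) and is symmetric.

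By the fluctuation-dissipation theorem, the spectral covariance of $\mathbf P$ is $\delta_{ij}\delta(\mathbf r-\mathbf r')\operatorname{Im}\varepsilon\coth(\beta'\omega/2)$. That of $\mathbf s$ is then $\omega\Sigma\coth(\beta'\omega/2)$, and that of $\mathbf E$ is $\omega C\coth(\beta'\omega/2)$, where

$$
C=R\Sigma R^\dagger=-\operatorname{Im}R-RKR^\dagger. \tag{2.6}
$$

The second form follows from $\operatorname{Im}M=K+\Sigma$.

Let $\langle\mathbf E,\Pi\mathbf E\rangle$ be the radiated flux of the momentum conjugate to $\mathbf X$. The recoil due to $\mathbf P$ has spectral density $-(\omega/\pi)\coth(\beta'\omega/2)\operatorname{Tr}\Pi C$. The background contribution cancels this at each frequency when $T=T'$ [3,6], so

$$
F_X=\frac1{2\pi^3}\int_0^\infty d\omega\,\omega^3\,\Theta(\omega)\,I_X(\omega),\qquad I_X=(2\pi h)^2\operatorname{Tr}\Pi C. \tag{2.7}
$$

### B. Reciprocity

For a scalar wave, the conserved flux through a closed surface is

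$$
\mathcal Q(v)=\oint dS\left\{h^2\operatorname{Re}\left[(\mathbf X\cdot\nabla v^*)\,\partial_nv\right]-\tfrac12X_n\left(h^2|\nabla v|^2-|v|^2\right)\right\}. \tag{2.8}
$$

At infinity this equals $\oint d\Omega\,v_\infty^*(\mathbf u\cdot\hat{\mathbf r}+h\,\mathbf b\cdot\mathbf L)v_\infty$, with $\mathbf L=-i\mathbf r\times\nabla$. The electromagnetic flux is thus $\sum_i\mathcal Q(E_i)$ plus the spin term $\langle\mathbf E,ihK\,\mathbf b\times\mathbf E\rangle$.

Split $\Pi=\Pi_s+\Pi_a$ into its real symmetric and imaginary antisymmetric parts. Evaluating Eq. (2.8) on $S$ gives

$$
\Pi_a=\frac i2\left(A^TK-KA\right)+ihK\,\mathbf b\times,\qquad A=h\,\mathbf X\cdot\nabla_S+X_n\operatorname{Re}N. \tag{2.9}
$$

To find $\Pi_s$, take $f$ real and write $v=v_1+iv_2$, so that $\mathcal Q(v)=\mathcal Q(v_1)+\mathcal Q(v_2)$. The bilinear counterpart of Eq. (2.8), with no complex conjugation, is also conserved. On a large sphere it is $e^{2i\omega r}$ times a series in powers of $r$, so it must vanish. Its real part is $\mathcal Q(v_1)-\mathcal Q(v_2)$, and therefore $\mathcal Q(v)=2\mathcal Q(v_2)$. On $S$ we have $v_2=0$ and $h\partial_nv_2=Kf$. Hence

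$$
\Pi_s=KX_nK. \tag{2.10}
$$

Since $\operatorname{Im}R$ is symmetric, $\operatorname{Tr}(\Pi_a\operatorname{Im}R)=0$. This is the surface analog of the cancellation noticed in Ref. [3]. Equation (2.6) now yields

$$
\boxed{I_X=(2\pi h)^2\operatorname{Tr}\mathcal O,\qquad \mathcal O=KX_nKC-\Pi_aRKR^\dagger.} \tag{2.11}
$$

This formula is exact for any size and susceptibility, and does not require convexity. Its useful feature is that every term contains two factors of $K$, which is small at grazing angles. For that reason the leading approximation to Fock's layer will suffice.

## III. LARGE CONVEX BODY

Suppose now that both principal curvatures are positive everywhere. We let $h\to0$ at fixed $S$ and $\varepsilon$, which by scaling is the limit $\omega a\to\infty$. Operators are then described by symbols depending on position and on the tangential wave vector $\omega\boldsymbol\xi$. In leading order, $(2\pi h)^2\operatorname{Tr}$ becomes $\oint dS\int d^2\xi\,\operatorname{tr}$.

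Let $q=\sqrt{1-\xi^2}$ and $p=\sqrt{\varepsilon-\xi^2}$, both in the closed first quadrant, and let $z$ be the leading symbol of $N$. In the basis $(\mathbf n\times\hat{\boldsymbol\xi},\hat{\boldsymbol\xi},\mathbf n)$, the leading symbols found in Appendix A are

$$
M\simeq\begin{pmatrix}z+ip&0&0\\0&z+i\varepsilon/p&-i\xi\\0&i\xi&z\end{pmatrix},\qquad \Sigma\simeq\operatorname{diag}\left(\operatorname{Re}p,\ \operatorname{Re}\frac\varepsilon p,\ 0\right). \tag{3.1}
$$

Equations (2.9) and (2.11) give

$$
\operatorname{tr}\mathcal O\simeq(\operatorname{Im}z)^2\left[X_n\operatorname{tr}C-(\mathbf X\cdot\boldsymbol\xi)\operatorname{tr}RR^\dagger\right]. \tag{3.2}
$$

Away from grazing, $z=iq$. For $\xi<1$, inverting Eq. (3.1) gives

$$
\operatorname{tr}C\simeq\frac{\operatorname{Re}p}{|q+p|^2}+\frac{\operatorname{Re}(\varepsilon/p)}{|1+\varepsilon q/p|^2}=\frac{e_{\rm TE}+e_{\rm TM}}{4q}, \tag{3.3}
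$$

where $e_{\rm TE}$ and $e_{\rm TM}$ are the Fresnel emissivities. As a check on the normalization, replacing $\Pi$ by $K$ in Eq. (2.7) and setting both emissivities to 1 gives Stefan's law. At grazing, $q=0$, Eq. (3.3) becomes

$$
B(\chi)=\operatorname{Re}\frac{\varepsilon+1}{\sqrt{\varepsilon-1}}=\operatorname{Re}\left(\chi^{1/2}+2\chi^{-1/2}\right)>0. \tag{3.4}
$$

Near grazing, let $\kappa(\varphi)=\kappa_1\cos^2\varphi+\kappa_2\sin^2\varphi$ be the normal curvature in the direction of $\boldsymbol\xi$. There $iq$ is replaced by Fock's expression

$$
z=\mu\Phi(t),\qquad \mu=(2h\kappa)^{1/3},\qquad t=\frac{\xi^2-1}{\mu^2},\qquad \Phi=-\frac{w'}{w},\qquad w=\mathrm{Bi}+i\,\mathrm{Ai}. \tag{3.5}
$$

The Wronskian gives $\operatorname{Im}\Phi=1/(\pi|w|^2)$, whereas the ray value of $(\operatorname{Im}\Phi)^2$ is $(-t)_+=\max(-t,0)$.

The second term of Eq. (3.2) is odd under $\boldsymbol\xi\to-\boldsymbol\xi$ and drops out. Since $d^2\xi=\frac12\mu^2\,dt\,d\varphi$, the first term exceeds its ray value by $\frac12c_0BX_n\mu^4$ per unit area and azimuth, where

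$$
c_0=\int_{-\infty}^\infty dt\left[\frac1{\pi^2(\mathrm{Ai}^2+\mathrm{Bi}^2)^2}-(-t)_+\right]. \tag{3.6}
$$

The integrand is $O(t^{-2})$ as $t\to-\infty$, and it is positive. Indeed, for $t<0$ and $x=\frac23|t|^{3/2}$,

$$
\pi|t|^{1/2}|w|^2=\frac{\pi x}2\left[J_{1/3}^2(x)+Y_{1/3}^2(x)\right]<1
$$

by Nicholson's formula [13]. A hand quadrature from tabulated Airy functions gives $c_0\approx0.69$. Only the positivity of $c_0$ is used in the proofs.

Appendix B shows that nothing else contributes at this order:

$$
I_X=\alpha_0+\alpha_1h+2^{4/3}\pi c_0\,h^{4/3}\oint dS\,X_nB\,\langle\kappa^{4/3}\rangle+O(h^{5/3}). \tag{3.7}
$$

Here $\langle\ \rangle$ denotes the average over $\varphi$, the coefficient $\alpha_1$ is independent of $h$, and

$$
\alpha_0=\frac14\oint dS\,X_n\int_{\xi<1}d^2\xi\;q\,(e_{\rm TE}+e_{\rm TM}).
$$

For an inhomogeneous body, $\alpha_0$ is the planar recoil summed over the surface, and it grows as the area.

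For a homogeneous body, $\alpha_0=\alpha_1=0$. As shown in Appendix B, this follows from the identities

$$
\oint dS\,X_n=0,\qquad \oint dS\,(\kappa_1+\kappa_2)X_n=0, \tag{3.8}
$$

which say that a rigid motion preserves volume and area. The grazing term is then the leading one:

$$
\boxed{\begin{aligned}
\frac{d\mathbf F}{d\omega}&=\frac{2^{1/3}c_0}{\pi^2}\,\omega^{5/3}\,\Theta\,B(\chi)\left[\oint dS\,\mathbf n\,\langle\kappa^{4/3}\rangle+O\!\left(\frac{a^{2/3}}{(\omega a)^{1/3}}\right)\right],\\
\frac{d\boldsymbol\tau}{d\omega}&=\frac{2^{1/3}c_0}{\pi^2}\,\omega^{5/3}\,\Theta\,B(\chi)\left[\oint dS\,\mathbf r\times\mathbf n\,\langle\kappa^{4/3}\rangle+O\!\left(\frac{a^{5/3}}{(\omega a)^{1/3}}\right)\right].
\end{aligned}} \tag{3.9}
$$

The two surface integrals scale as $a^{2/3}$ and $a^{5/3}$. For a given shape, the errors are uniform for $\chi$ in any compact subset of the upper half-plane. Equation (3.9) may therefore be integrated over any closed band of positive frequencies in which the material absorbs.

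Material and shape enter as separate factors. Because $B>0$, the direction of the force is the same for all materials. Because $B$ is singular at $\chi=0$, no finite order of the expansion of Refs. [6–8] can reproduce it.

## IV. GOOD CONDUCTOR

In Eq. (3.1) the TM determinant is $z(z+i\varepsilon/p)-\xi^2$. Its grazing limit is reached only when $\mu\ll|Z|$, where $Z=\varepsilon^{-1/2}$ is the surface impedance. A metal body of laboratory size is closer to the opposite case, $|Z|\ll\mu$.

We describe that case by the standard good-conductor approximation [14], in which $Y$ is replaced by $i/Z$ on tangential fields and only first order in $Z$ is kept. Thus $Z\to0$ is taken before $h\to0$. Equation (2.5) gives $\mathbf E_t=-iZ\mathbf s$, so the tangential block of $C$ is $\operatorname{Re}Z$ times the identity. We may therefore evaluate the trace by summing over a real orthonormal basis of tangential fields $\mathbf e$.

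Let $\mathbf E$ be the outgoing Maxwell field with real tangential part $\mathbf e$. Put $\Lambda\mathbf e=h(\nabla\times\mathbf E)\times\mathbf n$ and $G=\operatorname{Im}\Lambda$. The argument that led to Eq. (2.10) applies also to the Maxwell stress tensor, so the flux of $\mathbf E$ is twice that of $\mathbf E_2=\operatorname{Im}\mathbf E$.

The field $\mathbf E_2$ has no tangential part, and hence its curl has no normal part. Its other boundary values are $h(\nabla\times\mathbf E_2)\times\mathbf n=G\mathbf e$ and $\mathbf n\cdot\mathbf E_2=h\nabla_S\cdot G\mathbf e$. The flux of $\mathbf E$ is consequently $\oint dS\,X_n[(G\mathbf e)^2-(h\nabla_S\cdot G\mathbf e)^2]$, and

$$
I_X=(2\pi h)^2\operatorname{Re}Z\,\operatorname{Tr}(GLG),\qquad L\mathbf e=X_n\mathbf e+h^2\nabla_S(X_n\nabla_S\cdot\mathbf e). \tag{4.1}
$$

This trace is evaluated in Appendix C. For uniform $Z$ the result is

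$$
\frac{dF_X}{d\omega}=-\frac{c_1}{2^{1/3}\pi^2}\,\omega^{7/3}\,\Theta\operatorname{Re}Z\left[\oint dS\,X_n\langle\kappa^{2/3}\rangle+O\!\left(h^{1/3}\ln\frac ah\right)\right], \tag{4.2}
$$

where, in terms of the step function $\theta$,

$$
c_1=\int_{-\infty}^\infty dt\left[\theta(-t)+\frac t{\pi^2(\mathrm{Ai}'^2+\mathrm{Bi}'^2)^2}\right]. \tag{4.3}
$$

This integrand is also positive, since for $t<0$ we have $\pi|t|^{-1/2}|w'|^2=\frac{\pi x}2(J_{2/3}^2+Y_{2/3}^2)>1$ [13]. Hand quadrature gives $c_1\approx0.93$. The force on a conductor thus grows as $a^{4/3}$, and the torque as $a^{7/3}$.

## V. EGG

Both results involve the shape through

$$
V_\gamma(\mathbf X)=\oint dS\,X_n\langle\kappa^\gamma\rangle,\qquad \gamma=\tfrac43\ \text{or}\ \tfrac23. \tag{5.1}
$$

For a nearly spherical body, write $a\kappa(\varphi)=1+m+d\cos2\varphi$. Then

$$
\langle(a\kappa)^\gamma\rangle=1+\gamma m+\tfrac12\gamma(\gamma-1)\left(m^2+\tfrac12d^2\right)+\cdots. \tag{5.2}
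$$

The first two terms do not contribute, by Eq. (3.8). Moreover, $\oint dS\,\mathbf n\,\kappa_1\kappa_2=0$, because the Gauss map turns this into the integral of $\mathbf n$ over the unit sphere. Since $a^2\kappa_1\kappa_2=(1+m)^2-d^2$, we may replace $d^2$ by $m^2$ in the force. Up to cubic terms,

$$
V_\gamma(\hat{\mathbf z})=\tfrac34\gamma(\gamma-1)\,a^{2-\gamma}\oint d\Omega\,m^2\cos\vartheta. \tag{5.3}
$$

Take the egg $r=a[1+\delta_2P_2(\cos\vartheta)+\delta_3P_3(\cos\vartheta)]$, with $\delta_2$ and $\delta_3$ small and positive, so that the sharp end points along $+\hat{\mathbf z}$. To first order, $m=2\delta_2P_2+5\delta_3P_3$. Using $\int_{-1}^1dx\,xP_2P_3=6/35$, we find, up to cubic terms,

$$
V_{4/3}=\frac{16\pi}7\,\delta_2\delta_3\,a^{2/3},\qquad V_{2/3}=-\frac{8\pi}7\,\delta_2\delta_3\,a^{4/3}. \tag{5.4}
$$

For a hot body $\Theta<0$. A hot egg therefore moves blunt end first, whether it is a dielectric or a conductor.

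To estimate the total force, suppose that the asymptotic forms hold across the thermal spectrum, with constant material factors. Equation (3.9) then integrates to

$$
F_z\approx\frac{2^{1/3}c_0}{\pi^2}\,\Gamma(\tfrac83)\,\zeta(\tfrac83)\,B\,V_{4/3}\left(T^{8/3}-T'^{\,8/3}\right). \tag{5.5}
$$

With $a=1$ cm, $\delta_2=0.1$, $\delta_3=0.05$, $\chi=2+i$, $T=300$ K, and $T'=600$ K, this is about $-6\times10^{-15}$ N. For gold, the Drude parameters of Ref. [6] give $\operatorname{Re}Z\approx\nu/2\omega_p\approx2\times10^{-3}$, and Eq. (4.2) gives about $-6\times10^{-16}$ N. These figures are order-of-magnitude estimates only.

## VI. RIPPLED ELLIPSOID

A triaxial ellipsoid has $V_\gamma=0$ for every $\mathbf X$, because of its mirror symmetries. Let $\mathbf X$ be a rotation about one of its axes. Choose a patch on which $X_n>0$, a coordinate $\sigma$ on the patch, and a smooth bump function $f$ supported there. Displace the surface along its normal by $\delta k^{-2}f\cos k\sigma$.

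As $k\to\infty$, the position and normal converge uniformly to those of the ellipsoid. The curvature in the direction $\mathbf t$, however, becomes

$$
\kappa+\delta f\,(\mathbf t\cdot\nabla_S\sigma)^2\cos k\sigma+o(1). \tag{6.1}
$$

For small $\delta$ the body remains strictly convex. Since $\kappa^{4/3}$ is a strictly convex function, its mean over a ripple exceeds its undisturbed value. Hence $V_{4/3}(\mathbf X)>0$ for large $k$, and by concavity $V_{2/3}(\mathbf X)<0$. We fix such a $k$ before taking $h\to0$.

The image of the ripple under inversion contributes equally. With both ripples present, we have a homogeneous convex body that feels a torque but no force.

The argument used only that $X_n>0$ somewhere, which by Eq. (3.8) holds unless $\mathbf X$ is everywhere tangent to $S$. It therefore moves $V_\gamma(\mathbf X)$ away from zero on any such surface, by a perturbation that is arbitrarily small in $C^2$. Since $V_\gamma$ is continuous in $C^2$, the shapes with $V_\gamma(\mathbf X)\ne0$ are open and dense among smooth, strictly convex shapes, for each $\mathbf X\neq0$.

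## VII. BODIES OF ANY SIZE

Let $\mathbf X$ be a pure translation or a rotation about the origin, and fix a shape with $V_{4/3}(\mathbf X)\ne0$. Take any homogeneous material whose permittivity is continuous and absorptive near some frequency $\omega_0$.

Müller's boundary integral equations for the scattering problem are Fredholm equations, depend analytically on $\omega_0a$, and are uniquely solvable for all $a>0$ [15]. Thus $I_X(\omega_0)$ is a real-analytic function of the scale $a$. By Eq. (3.9) it is nonzero for large $a$, so it vanishes only at isolated sizes.

Fix any other size. We assume that $\omega^2I_X(\omega)$ is bounded by a polynomial in $\omega$, so that the frequency integrals converge. For the force this requires only that $\operatorname{Tr}KC$, the summed emissivity of all radiation channels, be so bounded. Then $2\pi^3F_X=\Psi(\beta)-\Psi(\beta')$, where

$$
\Psi(\beta)=\int_0^\infty d\omega\,\frac{\omega^3I_X(\omega)}{e^{\beta\omega}-1} \tag{7.1}
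$$

is analytic for $\beta>0$ and is $O(\beta^{-2})$ as $\beta\to\infty$.

If $\Psi$ were constant, it would vanish. Expanding the Planck factor and applying Möbius inversion would then give $\int_0^\infty d\omega\,\omega^3I_Xe^{-\beta\omega}=0$ for all $\beta$. That is impossible, since $I_X\ne0$ near $\omega_0$. For every $T$, therefore, the total $F_X$ is nonzero except at isolated values of $T'$. This establishes the self-propulsion of homogeneous bodies, found in third order in Ref. [8], for susceptibilities of any magnitude.

## VIII. CONCLUSIONS

We have obtained the spontaneous force and torque on a large convex body in closed form, to all orders in its susceptibility. For a homogeneous body, the ray pressure and its first curvature correction both have zero resultant. The leading effect is that of an additional pressure proportional to $\langle\kappa^{4/3}\rangle$, produced by grazing diffraction. It is nonzero for every absorbing material and for generic shapes.

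The asymptotic laws concern the spectral density, and bands in which the material absorbs. We have not proved uniformity as $\omega\to0$ or through windows of transparency, which is why Eq. (5.5) is only an estimate. The crossover $|Z|\sim(\omega a)^{-1/3}$ between Eqs. (3.9) and (4.2) remains to be worked out, as does the theory for bodies with edges or concavities.

## Appendix A: Boundary operators at short wavelength

We use the semiclassical pseudodifferential calculus [16]. An operator is called *classical* if its symbol has an expansion in integer powers of $h$. Microlocal equalities hold modulo smoothing operators of size $O(h^\infty)$. Put $\rho=\xi^2-1$. We rely on three known facts.

**(i)** For strictly convex $S$, the operator $N$ does not move wave packets in phase space. Away from $\rho=0$ it is classical, of order one, with principal symbol $iq$. Its full symbol follows from a local recursion, and $K$ is negligible for $\rho>0$ [11,12].

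**(ii)** Near each point of $\rho=0$ there are canonical coordinates $(y,\eta)$, and an elliptic Fourier integral operator $J$ quantizing them, such that

$$
N=J\,(A_0\psi+hA_1)\,J^{-1},\qquad \psi=h^{1/3}\Phi(\eta_1/h^{2/3}). \tag{A1}
$$

Here $\psi$ is a Fourier multiplier, $A_0$ and $A_1$ are classical, and $A_0$ is elliptic. This is the theorem of Melrose and Taylor [11], in the semiclassical form of Ref. [12], Appendix C. The principal symbol $g>0$ of $A_0$ satisfies

$$
g^2\eta_1=\rho,\qquad g\big|_{\rho=0}=(2\kappa)^{1/3}. \tag{A2}
$$

The first relation expresses agreement with (i). The second is Fock's scale, which we check at the end of Appendix B.

**(iii)** For a system with scalar principal part $h^2\nabla^2+\varepsilon$, with $\operatorname{Im}\varepsilon>0$, there are no real characteristics. The usual elliptic factorization (see, e.g., Ref. [17]) shows that the interior Dirichlet-to-Neumann map $N_-=h\partial_n$ is classical, with principal symbol $-ip$.

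Interior Maxwell fields satisfy such a system, namely

$$
h^2[\nabla^2\mathbf E+\nabla(\mathbf E\cdot\nabla\ln\varepsilon)]+\varepsilon\mathbf E=0.
$$

Conversely, for any solution of it, $\phi=\varepsilon^{-1}\nabla\cdot(\varepsilon\mathbf E)$ obeys $(h^2\nabla^2+\varepsilon)\phi=0$. The solution is therefore a Maxwell field if $\phi=0$ on $S$.

The symbol of $\mathcal D$ is $i(\mathbf n\boldsymbol\xi-\boldsymbol\xi\mathbf n)$, so this boundary condition has leading form $-ipE_n+i\boldsymbol\xi\cdot\mathbf E_t=0$. It is an elliptic equation for $E_n$. Eliminating $E_n$ shows that $Y$ is classical, with principal symbol $i(p+\boldsymbol\xi\boldsymbol\xi/p)$ on tangential fields. This gives Eq. (3.1).

For $z=iq$, the determinant of Eq. (3.1) is $-i(q+p)(1+\varepsilon q/p)$. It never vanishes for real $\xi$. The first factor has positive imaginary part, and the second could vanish only at the nonreal value $\xi^2=\varepsilon/(\varepsilon+1)$. Hence $M$ has a microlocal inverse on bounded sets of $\xi$. To identify that inverse with $R$, we need existence and a polynomial bound for $R$.

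Consider $M\mathbf E=\mathbf s$ with arbitrary smooth $\mathbf s$. Let $v$ be the outgoing scalar wave with boundary value $s_n$. Then $\mathbf E+h\nabla v$ is divergence-free and solves the same equation with the tangential source $\mathbf s_t+hY\nabla_Ss_n$. For a tangential source, the equation is the Maxwell transmission problem with a surface current, which is uniquely solvable. So $R$ exists.

For tangential $\mathbf s$, the interior boundary value $\mathbf E^-$ satisfies

$$
\mathbf E^-_t=\mathbf E_t,\qquad \varepsilon E_n^-=E_n-h\nabla_S\cdot\mathbf s,\qquad (N+\mathcal D)\mathbf E-[N_-+\mathcal D+O(h)]\mathbf E^-=\mathbf s. \tag{A3}
$$

Eliminating $\mathbf E^-$ gives a system with triangular principal symbol, whose diagonal entries are $i(q+p)$, $i(q+p)$, and $i(q+p/\varepsilon)$. Each is bounded below in modulus by a multiple of $1+\xi$. This remains true near grazing, where $iq$ is replaced by the small symbol $g\psi$. The system is therefore uniformly invertible for small $h$. It follows that $R$ is polynomially bounded in $1/h$, with a finite loss of derivatives, as required.

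## Appendix B: Expansion of the trace

Away from grazing, $\mathcal O$ is classical, and it is negligible for $\xi>1$. That region contributes only integer powers of $h$ to $I_X$. We cover the grazing set by a finite classical partition of unity, and work in the coordinates of Eq. (A1).

**Symbols.** Put $\lambda=(h^{4/3}+\eta_1^2)^{1/4}$. Let $\mathcal S(h^k\lambda^l)$ denote the symbols bounded by a multiple of $h^k\lambda^l$, for which each $\eta_1$ derivative costs a factor $\lambda^{-2}$ and other derivatives cost nothing. Similar classes are used in Ref. [18]. In the product formula

$$
\sigma\#\sigma'\sim\sum_\alpha\frac{(-ih)^{|\alpha|}}{\alpha!}\,\partial_\eta^\alpha\sigma\,\partial_y^\alpha\sigma', \tag{B1}
$$

each order gains $h\lambda^{-2}\le h^{1/3}$.

The Airy asymptotics show that $\psi\in\mathcal S(\lambda)$ and that $|\psi|/\lambda$ is bounded below. For $|\eta_1|>h^{2/3}$ they give

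$$
\psi=\psi_0+\frac h{4\eta_1}+O(h^2\lambda^{-5}),\qquad \psi'=\psi_0'+O(h\lambda^{-4}),\qquad \psi_0=i\sqrt{-\eta_1}. \tag{B2}
$$

Consider symbols of the form

$$
f_0+h\left(f_1+f_2\psi'+f_3\psi'^*\right)+\mathcal S(h^2\lambda^{-3}), \tag{B3}
$$

where the $f_j$ are smooth functions of $(y,\eta,\psi,\psi^*)$ with no other dependence on $h$. We have $\psi'\in\mathcal S(\lambda^{-1})$ and $\psi''\in\mathcal S(\lambda^{-3})$. By Eq. (B1), the form (B3) is therefore preserved by products and adjoints, and by inversion when $f_0$ is invertible.

Factoring an elliptic classical operator out of $J$ makes $J$ microlocally unitary. The symbol of $N$ is then of the form (B3), with $f_0=z=g\psi$. The symbols of $K$, $R$, $C$, and $\Pi_a$ are of that form as well.

**The two factors of $K$.** Each term of $\mathcal O$ contains two factors $K$, with leading symbol $g\operatorname{Im}\psi$. In first order of Eq. (B1), at most one of them is replaced by its correction or differentiated with respect to $\eta$. The matrix trace of the localized symbol of $\mathcal O$ is therefore

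$$
o=(\operatorname{Im}\psi)^2f_0+h\operatorname{Im}\psi\left(f_1+f_2\psi'+f_3\psi'^*\right)+O(h^2\lambda^{-3}), \tag{B4}
$$

with new smooth functions $f_j$. In particular, the coefficient of $h$ is bounded.

Write $f_0=\bar f+\tilde f$, where $\bar f=f_0|_{\psi=0}$. Then $(\operatorname{Im}\psi)^2\tilde f$ vanishes to third order at $\psi=0$. For $|\eta_1|>h^{2/3}$, inserting Eq. (B2) into this term and into the term of order $h$ gives

$$
o=\bar f\left[(\operatorname{Im}\psi)^2-(-\eta_1)_+\right]+o_0+h\,o_1+O(h^2\lambda^{-3}). \tag{B5}
$$

Here $o_0=(-\eta_1)_+f_0|_{\psi=\psi_0}$ is the ray symbol, and $o_1$ is bounded and independent of $h$. For $|\eta_1|\le h^{2/3}$, the two terms just expanded and their replacements are all $O(h)=O(h^2\lambda^{-3})$, so Eq. (B5) holds there too.

**Integration.** The remainder contributes $h^2\int d\eta_1\,\lambda^{-3}=O(h^{5/3})$. In the first term, set $\eta_1=h^{2/3}t$ and use the $t^{-2}$ decay of the integrand in Eq. (3.6). Its $\eta_1$ integral is

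$$
c_0h^{4/3}\,\bar f\big|_{\eta_1=0}+O(h^2|\ln h|). \tag{B6}
$$

By Eqs. (3.2) and (3.4), apart from the partition function,

$$
\bar f\big|_{\eta_1=0}=g^2\left[X_nB-(\mathbf X\cdot\boldsymbol\xi)\operatorname{tr}RR^\dagger\right],
$$

where $\operatorname{tr}RR^\dagger$ depends only on the local value of $\varepsilon$. The coordinates are canonical, so $\delta(\eta_1)\,d^2y\,d^2\eta=\frac12g^2\,dS\,d\varphi$. On summing over the partition, the odd term cancels, because $\kappa(\varphi+\pi)=\kappa(\varphi)$. What remains is

$$
\tfrac12c_0h^{4/3}\oint dS\,X_nB\int_0^{2\pi}d\varphi\,(2\kappa)^{4/3}.
$$

This proves Eq. (3.7). All the estimates are locally uniform in $\varepsilon$.

**Homogeneous body.** The vanishing of $\alpha_0$ is immediate from Eq. (3.8). For $\alpha_1$, take a smooth cutoff $\Xi$ equal to 1 near the origin. Put $\Xi_\delta=\Xi[(-h^2\nabla_S^2-1)/\delta]$, with $\delta$ small and fixed, and split the trace using $\Xi_\delta$ and $1-\Xi_\delta$.

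The operator $(1-\Xi_\delta)\mathcal O$ is classical. Compute the matrix trace of its diagonal kernel at a point of $S$, in geodesic coordinates centered there. The symbol recursions show that the term of relative order $h$ is a sum of two universal expressions. One is bilinear in $\mathbf X$ and the second fundamental form, and the other is linear in the antisymmetric tensor $\nabla\mathbf X$.

After integration over $\boldsymbol\xi$, these expressions are invariant under rotations and reflections of the tangent plane. The only such invariant is $(\kappa_1+\kappa_2)X_n$, with a coefficient depending on $\varepsilon$ and the cutoff. It integrates to zero by Eq. (3.8).

All of $\alpha_1$ must therefore come from $\Xi_\delta\mathcal O$, whose symbol is supported where $\eta_1=O(\delta)$. There $o_0$, $\partial_yo_0$, and $\partial_y\rho$ are $O(\delta)$, the last by Eq. (A2). The first derivatives of the leading symbol of $\Xi_\delta$, and its symbol of order $h$, are then $O(1/\delta)$. By Eqs. (B1) and (B5), the density contributing to $\alpha_1$ is bounded uniformly in $\delta$, and so $\alpha_1=O(\delta)$. Since $\alpha_1$ does not depend on $\delta$, it vanishes.

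**A check.** Compute $\Pi_s$ directly from Eq. (2.8) and compare it with Eq. (2.10). In the grazing layer, agreement at order $h^{2/3}$ requires

$$
X_n(\operatorname{Re}z^2-\rho)+h\{\operatorname{Re}z,\mathbf X\cdot\boldsymbol\xi\}=0, \tag{B7}
$$

where $\{f,f'\}=\partial_\xi f\cdot\partial_xf'-\partial_xf\cdot\partial_\xi f'$. The geodesic equation gives $\{\rho,\mathbf X\cdot\boldsymbol\xi\}=-2\kappa X_n$, and Airy's equation gives $\Phi^2-t=\Phi'$. The left side of Eq. (B7) is thus $X_n(\mu^2-2h\kappa/\mu)\operatorname{Re}\Phi'$. It vanishes precisely for $\mu^3=2h\kappa$, in agreement with Eq. (A2).

## Appendix C: The trace for a good conductor

For an outgoing Maxwell field, the normal component of Eq. (2.3) vanishes. Hence $\Lambda$ is the Schur complement of the block $M_n=\mathbf n\cdot(N+\mathcal D)\mathbf n$ in $N+\mathcal D$.

Near grazing, commutators of $N$ with smooth functions lie in $\mathcal S(h\lambda^{-1})$. Thus $M_n$ has symbol $z+\mathcal S(h\lambda^{-1})$. It is elliptic in $\mathcal S(\lambda)$ there, and elliptic in the ordinary sense elsewhere, so its inverse has symbol $z^{-1}+\mathcal S(h\lambda^{-3})$. With $D=h\nabla_S$, the off-diagonal blocks are $-D$ and $-D^\dagger$, modulo $\mathcal S(h\lambda^{-1})$. Therefore

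$$
G=D\,\Gamma D^\dagger+G',\qquad \Gamma=-\operatorname{Im}M_n^{-1}=\frac{\operatorname{Im}z}{|z|^2}+\mathcal S(h\lambda^{-3}),\qquad G'=\operatorname{Im}z+\mathcal S(h\lambda^{-2}). \tag{C1}
$$

The symbol of $LD$ is $-iX_n\rho\,\boldsymbol\xi+\mathcal S(h)$, which lies in $\mathcal S(\lambda^2)$. In $GLG$, every term containing $\Gamma$ also contains $LD$ or its adjoint. It follows that

$$
\operatorname{tr}GLG=X_n(\operatorname{Im}z)^2\left[1-\rho\left(1+\frac{\xi^2}{|z|^2}\right)^2\right]+O(h\lambda^{-2}). \tag{C2}
$$

The error integrates to $O(h|\ln h|)$, and the error away from grazing is $O(h)$.

The ray value of Eq. (C2) is $X_n(1+q^2)\theta(-\rho)$, which integrates to zero by Eq. (3.8). The term containing $|z|^{-4}$ differs from its ray value by

$$
-X_n\xi^4\left[\frac t{\pi^2|w'|^4}+\theta(-t)\right], \tag{C3}
$$

where we used $\operatorname{Im}\Phi/|\Phi|^2=1/(\pi|w'|^2)$. The bracket is $O(|t|^{-3})$ at infinity. The remaining terms differ from their ray values by $O[h^{2/3}(1+t^2)^{-1}]$, and so contribute $O(h^{4/3})$. Integrating with the measure $\frac12\mu^2\,dt\,d\varphi\,dS$ gives

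$$
I_X=-\operatorname{Re}Z\left[2^{2/3}\pi c_1h^{2/3}\oint dS\,X_n\langle\kappa^{2/3}\rangle+O(h|\ln h|)\right]. \tag{C4}
$$

Inserted into Eq. (2.7), this is Eq. (4.2).
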